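\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{\bf Flag-transitive compact generalized polygons that do not come from affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 4$ we construct an infinite compact totally disconnected generalized $n$-gon on which a profinite group acts continuously and flag-transitively. These polygons are not Moufang, and they are not buildings at infinity of locally finite affine buildings. This disproves a conjecture of Kramer \cite{Kra}. They carry an invariant coarse version of the valuations studied in \cite{SVM}. The case of projective planes is not covered.
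\end{abstract}

\section{Introduction}

In 1995 and 2000, Grundh\"ofer, Knarr and Kramer \cite{GKK} classified the compact connected generalized polygons with a flag-transitive group of continuous automorphisms. All of them are Moufang planes, quadrangles or hexagons, and belong to simple Lie groups. Without a topology no such theorem is possible, since very homogeneous $n$-gons exist for every $n$, see \cite{Ten}.

Simple algebraic groups over non-archimedean local fields give compact buildings that are totally disconnected. Kramer \cite[Section 7]{Kra} conjectured that the classification extends to this setting: \emph{an infinite irreducible compact totally disconnected spherical building of rank at least $2$, with a chamber-transitive group of continuous automorphisms, is the building at infinity of a locally finite Bruhat--Tits building.} Grundh\"ofer, Kramer, Van Maldeghem and Weiss \cite{GKVW} proved the conclusion for Moufang buildings, and hence in rank at least $3$. This leaves the polygons. For these, Radu \cite{Rad} characterized the Moufang property in terms of convergence groups. Some hypothesis is certainly needed, because there are compact totally disconnected planes that do not bound any locally finite affine building (see the introduction of \cite{GKVW}). We show that flag-transitivity is not enough: the conjecture fails for $n$-gons, for each $n\geq 4$.

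Our polygons carry a structure resembling one studied by Struyve and Van Maldeghem \cite{SVM}. They describe a two-dimensional affine building by a valuation on the polygon at infinity. The valuation turns every point row and line pencil into the set of ends of a tree, and one linear identity prescribes how ordinary $n$-gons fold when these trees are cut off at finite depth. This identity is very rigid. Its weights are forced up to a scalar, and discrete valuations exist only for $n=3,4,6$. Our polygons also have trees and folding, but with an inequality in place of the linear identity. Each polygon is built one depth at a time, as a limit of finite graphs. The theorems of \cite{SVM} are not needed in the proofs.

At each depth we must destroy short cycles, while keeping both a small diameter and a flag-transitive group. Destroying a cycle of length $2n-2$ forces a choice between two paths, and the choices made for different cycles may leave no path at all. We first arrange that the translates of a cycle overlap in a controlled way. We then use a construction with nested sets in which one path always survives.

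Several ingredients are familiar. Inverse limits of finite graphs are a standard source of closed graphs on the Cantor set, see for instance \cite{GGK}. Double covers are a standard way to destroy cycles, and our groups are variants of wreath products. The control of overlaps is modelled on small cancellation conditions. Labelling vertices by sets in order to exclude a subgraph is in the spirit of \cite{HH}.

The method stops short of projective planes, for the reason given in Subsection~\ref{planes}. For $n=3$ we neither prove nor disprove the conjecture.

\section{Preliminaries and Main Results}

\subsection{Generalized polygons}

All graphs are bipartite, with vertices of two \emph{types}, points and lines. The edges are also called \emph{flags}. Maps between graphs preserve types and send edges to edges.

A \emph{path of length $m$} is a sequence $(x_0,\dots,x_m)$ in which consecutive vertices are neighbours. Repetitions are allowed. The path is \emph{closed} if $x_0=x_m$, and it \emph{stammers} if $x_{i-1}=x_{i+1}$ for some $i$. A \emph{cycle} is a closed path of length at least $4$ with no further repetitions. A non-empty graph is a \emph{generalized $n$-gon} if it satisfies the following conditions.
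\begin{itemize}
\item[(GP1)] Every vertex has at least three neighbours.
\item[(GP2)] Any two vertices have distance at most $n$.
\item[(GP3)] There is no cycle of length less than $2n$.
\end{itemize}
The set of neighbours of a vertex is a \emph{panel}, that is, a point row or a line pencil.

\subsection{Compact polygons}

A generalized $n$-gon is \emph{compact} if its point set and line set carry compact Hausdorff topologies for which the set of flags is closed. The path joining two vertices at distance $n-1$ then depends continuously on them, since this map has a closed graph and a compact target. So this is the notion used in \cite{GKK,GKVW,Rad}. The building at infinity of a thick locally finite irreducible affine building of dimension $2$ is a compact polygon in the cone topology.

\subsection{Generalized polygons with coarse valuation}

Let $u$ be a function with values in $\{0,1,2,\dots,\infty\}$, defined on the pairs of vertices of a generalized $n$-gon that lie in a common panel. We call $u$ a \emph{coarse valuation} if the following hold.
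\begin{itemize}
\item[(U1)] Every panel contains $x,y$ with $u(x,y)=0$.
\item[(U2)] The value $u(x,y)$ is infinite exactly when $x=y$.
\item[(U3)] On each panel $u$ is symmetric and $u(x,z)\geq\min(u(x,y),u(y,z))$.
\item[(U4$'$)] Every closed path $(x_0,\dots,x_{2n})$ satisfies
$$\max_{n<i<2n}u(x_{i-1},x_{i+1})\ \leq\ 1+\max_{0<i<n}u(x_{i-1},x_{i+1}).$$
\end{itemize}
The first three conditions are those of \cite{SVM}. Condition (U4) of that paper asks for equality of two weighted sums, where we only compare two maxima.

\subsection{Main Results}

Let $n\geq 4$.

\begin{Theorem}
There exist a compact totally disconnected generalized $n$-gon $\Delta$, whose panels are Cantor sets, and a profinite group $H$ acting continuously and flag-transitively on $\Delta$.
\end{Theorem}

The next two results concern the pair $(\Delta,H)$ that we construct.

\begin{Theorem}
The polygon $\Delta$ has an $H$-invariant coarse valuation $u$, and the ultrametric $2^{-u}$ induces the topology of each panel.
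\end{Theorem}

\begin{Theorem}
The compact polygon $\Delta$ is not isomorphic to the building at infinity of any thick locally finite affine building, and it is not Moufang. In particular, Kramer's conjecture is false for generalized $n$-gons.
\end{Theorem}

\section{Proof of the first main result}

We put $k=n-1$, so $k\geq 3$.

\subsection{Stages and refinements}

We consider pairs $(\Gamma,G)$, where $\Gamma$ is a finite graph satisfying (GP1) and $G$ is a finite group acting on $\Gamma$, transitively on the edges. The action need not be faithful. Two vertices \emph{match} if they have the same type and $k$ is even, or different types and $k$ is odd. The pair is a \emph{stage} if it has the following property.
\begin{itemize}
\item[(W)] Any two matching vertices, distinct or not, are joined by a path of length $k$.
\end{itemize}
A \emph{refinement} of $(\Gamma,G)$ is a pair $(\Gamma',G')$ with an epimorphism $G'\to G$ and an equivariant map $\Gamma'\to\Gamma$ that sends the neighbours of each vertex \emph{onto} the neighbours of its image. Refinements can be composed. We often omit the group from the notation.

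Fix a stage $\Gamma_0$. A closed path in a refinement of $\Gamma_0$ is \emph{essential} if its image in $\Gamma_0$ traverses some edge an odd number of times. This property is invariant under the group. A closed path is essential if and only if its image in any intermediate refinement is essential.

\begin{prop}\label{fold}
The stage $\Gamma_0$ is refined by a stage that has no essential closed path of length at most $2k$.
\end{prop}

The proof occupies Subsections~\ref{products} to~\ref{removal}. All pairs that occur there refine $\Gamma_0$.

\subsection{Products of factors}\label{products}

A \emph{factor} over $\Gamma$ is a finite graph $X$ with a map $X\to\Gamma$ that is surjective on vertices and on edges. A \emph{system of factors} over $(\Gamma,G)$ is a family $(X_i)_{i\in I}$ of factors, indexed by a finite $G$-set, together with sets $\Phi(g,i)$, for $g\in G$ and $i\in I$, such that:
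\begin{itemize}
\item[(F1)] $\Phi(g,i)$ is a non-empty set of isomorphisms $X_i\to X_{gi}$ lying over $g$;
\item[(F2)] $\Phi(h,gi)\circ\Phi(g,i)\subseteq\Phi(hg,i)$;
\item[(F3)] the group $\Phi(1,i)$ is transitive on the vertices of $X_i$ over any given vertex, and on the edges of $X_i$ over any given edge.
\end{itemize}
Unless we say otherwise, $\Phi(g,i)$ consists of all isomorphisms over $g$.

We usually describe a factor only over the subgraph induced on a set $U$ of vertices, called its \emph{support}. It is then understood that there is a single vertex over each vertex outside $U$, and that all possible edges are present over each edge with an end outside $U$. For these edges, (F3) follows from transitivity on vertex fibres.

The \emph{product} $(\Gamma',G')$ of the system is defined as follows. A vertex of $\Gamma'$ is a vertex $x$ of $\Gamma$ together with a \emph{coordinate} $\xi_i\in X_i$ over $x$, for each $i$. Two such vertices are neighbours if they are so in $\Gamma$ and in every $X_i$. The group $G'$ consists of all tuples $(g,(\varphi_i))$ with $\varphi_i\in\Phi(g,i)$. By (F2) it is a subgroup of $G\times\mathrm{Sym}(\bigsqcup X_i)$. Such a tuple sends $(x,(\xi_i))$ to the vertex over $gx$ whose coordinate in $X_{gi}$ is $\varphi_i(\xi_i)$.

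\begin{lemma}\label{prod}
The product is a refinement of $(\Gamma,G)$. A path in $\Gamma$ lifts to $\Gamma'$ with prescribed ends if and only if it lifts to each $X_i$ with the corresponding ends. If the path has a vertex outside the support of $X_i$, then it lifts to $X_i$ with arbitrarily prescribed ends.
\end{lemma}
\proof
The map $G'\to G$ is onto by (F1). Its kernel $\prod\Phi(1,i)$ is transitive on each vertex fibre and each edge fibre of $\Gamma'\to\Gamma$, and these fibres are non-empty. So $G'$ is edge-transitive, and each edge of $\Gamma$ can be lifted at any vertex over one of its ends. The latter also holds in each $X_i$.

The second assertion is the definition of the product. For the third, lift the path from both ends towards the vertex outside the support. The two lifts meet, as the fibre there is a single vertex.
\qed

For example, let $T$ be a non-trivial finite abelian group. Let $\Gamma[T]$ have the vertices $(x,t)$ with $x\in\Gamma$ and $t\in T$, two of them being neighbours whenever their images in $\Gamma$ are. We call $t$ the \emph{label}. The group $G\times T\times T$ acts, where one copy of $T$ translates the labels of points and the other those of lines. This is a refinement, and it is a stage if $\Gamma$ is.

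Two distinct vertices are \emph{twins} if they have the same neighbours and the same image in $\Gamma_0$. In $\Gamma[T]$ every vertex has a twin.

\subsection{Short essential paths}

\begin{lemma}\label{short}
Let $\Gamma$ be a refinement of $\Gamma_0$.
\begin{itemize}
\item[{\rm (i)}] An essential closed path of minimal length in $\Gamma$ is an isometrically embedded cycle, and it contains no pair of twins.
\item[{\rm (ii)}] If every vertex has a twin, then matching vertices at distance less than $k$ are joined by a path of length $k$ that contains a pair of twins.
\end{itemize}
\end{lemma}
\proof
(i) Closed paths of length $2$ are not essential. A shortcut between two vertices of the path would split it into two shorter closed paths, one of which is essential. So the path is an isometric cycle, and in particular has no chords. Suppose it contains twins $x,x'$. Both neighbours of $x$ on the cycle are neighbours of $x'$, so the cycle is $(x,y,x',y',x)$. This path is not essential.

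(ii) Let the vertices be $x$ and $y$. Their distance is at most $k-2$. If $x\neq y$, take a shortest path $(x,z,\dots,y)$ and a twin $z'$ of $z$, and form $(x,z',x,z,\dots,y)$. If $x=y$, then $k$ is even, so $k\geq4$, and we take $(x,z',x,z,x)$ for any neighbour $z$ with twin $z'$. In both cases we extend the path to length $k$ by going back and forth along an edge.
\qed

\begin{lemma}\label{double}
Let $(\Gamma,G)$ be a stage in which every vertex has a twin, and let $\cC$ be a $G$-invariant set of essential closed paths of minimal length. Suppose that any two vertices at distance $k$ are joined by a path of length $k$ that is not contained in a member of $\cC$. Then $\Gamma$ is refined by a stage in which no member of $\cC$ has a closed lift.
\end{lemma}
\proof
For $C\in\cC$ let $X_C$ have support $C$, and be the connected double cover over this chordless cycle. Isomorphisms between cycles lift to these covers, and the deck transformation gives (F3). In the product, no $C\in\cC$ has a closed lift.

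Any two matching vertices of $\Gamma$ are joined by a path of length $k$ that is contained in no support. This holds by hypothesis if their distance is $k$, and by Lemma~\ref{short} otherwise. So the product satisfies (W), by Lemma~\ref{prod}.
\qed

\begin{cor}\label{corA}
There is a stage $\Gamma_A$ without essential closed paths of length less than $2k$.
\end{cor}
\proof
Suppose that the minimal length of an essential closed path in a stage $\Gamma$ is $2j<2k$. Apply Lemma~\ref{double} to $\Gamma[\Z/2]$ and all its essential closed paths of length $2j$. None of these contains two vertices at distance $k$, so the hypothesis holds. The minimal length increases, and we repeat.
\qed

From now on all pairs refine $\Gamma_A$, and an \emph{essential cycle} is an essential closed path of length $2k$. By Lemma~\ref{short} it is isometrically embedded. It maps injectively to $\Gamma_A$, since its image is again an essential cycle. Its \emph{halves} are its $2k$ arcs of length $k$. If a path of length $k$ has its ends at distance $k$ and all its vertices on an essential cycle, then it is a half of that cycle.

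\subsection{Overlaps between translates of a cycle}

An edge $e$ of an essential cycle $C$ in $(\Gamma,G)$ is \emph{special} if the following holds: whenever $g\in G$ maps a half $\eta$ of $C$ containing $e$ onto a half of $C$, then $g$ fixes both ends of $\eta$. Our next aim is a stage in which every essential cycle has a special edge.

\begin{lemma}\label{swap}
There is a stage $\Gamma_B$ such that, in every refinement of $\Gamma_B$, no group element interchanges two distinct vertices of an essential cycle.
\end{lemma}
\proof
For each unordered pair $\{x,y\}$ of distinct vertices of the same type in $\Gamma_A$, take a factor with support $\{x,y\}$ and two vertices over each of $x$ and $y$. As extra structure, draw arrows forming a directed $4$-cycle that alternates between the two fibres. Let $\Phi$ consist of the isomorphisms that preserve the arrows. This is a system of factors, and we let $\Gamma_B$ be its product. The supports contain no edges, so $\Gamma_B$ is a stage by Lemma~\ref{prod}.

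Suppose that an element interchanges two vertices with distinct images $x,y$ in $\Gamma_A$. Their coordinates in the factor of $\{x,y\}$ are joined by exactly one arrow. This arrow would be reversed, which is impossible.
\qed

Let $\Pi$ be the set of primes up to and including the first prime greater than $2k+2$. Put $T=\prod_{p\in\Pi}\F_p^{\,k+1}$. A path of length $k$ in $\Gamma_B[T]$, with labels $t_0,\dots,t_k$, is \emph{generic} if for each $p\in\Pi$ the images of $t_1,\dots,t_{k-1}$ in $T/pT$ are linearly independent modulo the span of $t_0$ and $t_k$. Every path of length $k$ in $\Gamma_B$ has a generic lift with prescribed ends. A generic path has the following two properties.
\begin{itemize}
\item[(G1)] If $0\leq i<j\leq k$, $(i,j)\neq(0,k)$ and $2\leq q\leq k$, then $t_i-t_j\notin qT$.
\item[(G2)] If $\sum_{m=0}^k c_mt_m=0$ with integers $|c_m|\leq 2k+2$, then $c_1=\dots=c_{k-1}=0$.
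\end{itemize}

\begin{lemma}\label{generic}
An essential cycle of $\Gamma_B[T]$ with a generic half has a special edge.
\end{lemma}
\proof
Write the cycle as $(v_j)_{j\in\Z}$, with period $2k$ and with generic half $(v_0,\dots,v_k)$. Let $t_j$ be the label of $v_j$. All intervals below are intervals of integers.

A \emph{stretch} is an interval $[i,f]$ with $f=i+k+s$, where $s$ is even and $0<s<k$, such that for $i\leq j\leq i+k$ the difference $t_{j+s}-t_j$ depends only on the parity of $j$. It \emph{covers} the edges $v_jv_{j+1}$ with $i\leq j<f$. We normalize stretches by $-k<i\leq k$.

\emph{Step 1: an edge covered by no stretch is special.}
Let $g$ map the half $(v_i,\dots,v_{i+k})$ onto a half. On the indices $j\in[i,i+k]$ it acts as $j\mapsto r-j$ or as $j\mapsto j+s$, with $r$ and $s$ even.

In the first case the fixed indices are those congruent to $r/2$ modulo $k$. If one of them lies strictly between $i$ and $i+k$, then $g$ interchanges the two neighbouring vertices of the cycle, contrary to Lemma~\ref{swap}. So $g$ fixes both ends.

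In the second case we may take $0\leq s<2k$. If $s=0$, then $g$ fixes both ends, and $s=k$ is excluded by Lemma~\ref{swap}. Otherwise, after replacing $g$ by $g^{-1}$ and exchanging the two halves if necessary, we have $0<s<k$. As $g$ translates the labels of each type, the two halves together form a stretch. This proves Step 1.

\emph{Step 2: every stretch has $f<2k$.}
Suppose that $f\geq 2k$. The differences $b-a$ with $a\in[i,k]$ and $b\in[2k,f]$ take all values from $k$ to $k+s$. Choose $a$ and $b$ so that $b-a=qs$ is a multiple of $s$ greater than $k$. Then $2\leq q\leq k$ and $t_b-t_a\in qT$. Moreover
$$0\leq b-2k\leq i+s-k<a\leq k,\qquad (b-2k,a)\neq(0,k).$$
As $t_b=t_{b-2k}$, this contradicts (G1).

\emph{Step 3: a stretch contains exactly $s+2$ elements of $[0,k]$, and exactly one of $j$ and $j-2k$ whenever $k<j<2k$.}
The stretch consists of $k+s+1$ integers strictly between $-k$ and $2k$, pairwise incongruent modulo $2k$. At most $k-1$ of them lie outside $[0,k]$. So it suffices to show that it contains no interval $[m,m+s+2]\subseteq[0,k]$. Such an interval would give
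$$t_{m+s}-t_m-t_{m+s+2}+t_{m+2}=0.$$
Here $t_{m+2}$ has coefficient $1$ or $2$, and $0<m+2<k$. This contradicts (G2).

\emph{Step 4: all stretches agree outside $[0,k]$.}
Let $j$ belong to a stretch. Among the $s+2$ consecutive elements of the stretch in $[0,k]$ we find $m$, $m'$ and $m'+s$, with $j=m+qs$ for an integer $q$ and $m'\equiv j \pmod 2$. Then $|q|\leq k$ and $t_j=t_m+q(t_{m'+s}-t_{m'})$. Thus
$$t_j=\sum_{l=0}^k c_lt_l,\qquad \sum c_l=1,\qquad \sum lc_l=j,\qquad |c_l|\leq k+1,$$
where only indices $l\equiv j\pmod 2$ occur.

Suppose that one stretch contains $j$ and another contains $j-2k$, where $k<j<2k$. If $k$ is even, then we may take $j=k+1$. Indeed, in that case $s+2\leq k$ for every stretch, so no stretch extends beyond $[0,k]$ on both sides. So in either case $0$ and $k$ do not both have the parity of $j$.

Subtract the two expressions for $t_j=t_{j-2k}$. We get a relation $\sum d_lt_l=0$ with $\sum d_l=0$, $\sum ld_l=2k$ and $|d_l|\leq 2k+2$. At least two of the $d_l$ are non-zero, and their indices have the parity of $j$. One of these indices differs from $0$ and $k$. This contradicts (G2) and proves Step 4.

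By Steps 3 and 4, all stretches lie in one interval of $2k$ consecutive integers. The edge joining the vertices at the two ends of that interval is covered by no stretch, and Step 1 applies.
\qed

\begin{cor}\label{cor1}
There is a stage $(\Gamma_1,G_1)$ in which every vertex has a twin and every essential cycle has a special edge.
\end{cor}
\proof
Let $\cC$ be the set of essential cycles of $\Gamma_B[T]$ without a special edge. Two vertices at distance $k$ are joined by a generic path, and by Lemma~\ref{generic} this path lies in no member of $\cC$. Let $\Gamma'$ be the stage given by Lemma~\ref{double}, and put $\Gamma_1=\Gamma'[\Z/2]$.

An essential cycle $C$ of $\Gamma_1$ maps bijectively onto an essential cycle of $\Gamma_B[T]$ that has a special edge. The map is equivariant, so the corresponding edge of $C$ is special too.
\qed

\subsection{Tubes}

We still have to deal with group elements that fix both ends of a half. For each ordered pair $(v,w)$ of vertices of $\Gamma_1$ at distance $k$, let $X_{v,w}$ be the factor with support $\{v,w\}$ whose fibres over $v$ and $w$ are copies of $G_1$. Let $\Phi(g,(v,w))$ consist of the maps given by
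\begin{equation}\label{gauge}
\alpha\mapsto g\alpha h\ \mbox{ over }v,\qquad \beta\mapsto h^{-1}\beta\ \mbox{ over }w,\qquad\mbox{with } h\in G_1.
\end{equation}
This is a system of factors. Let $(\Gamma_2,G_2)$ be its product, and write $\bar g$ for the image of $g\in G_2$ in $G_1$. The supports contain no edges, so every path of length $k$ in $\Gamma_1$ lifts to $\Gamma_2$ with prescribed ends.

For vertices $x,y$ of $\Gamma_2$ over such a pair $(v,w)$, with coordinates $\alpha,\beta$ in $X_{v,w}$, put $\lambda(x,y)=\alpha\beta$. By (\ref{gauge}),
\begin{equation}\label{lambda}
\lambda(gx,gy)=\bar g\,\lambda(x,y)\qquad\mbox{for all }g\in G_2.
\end{equation}

Let $C=(v_0,\dots,v_{2k-1},v_0)$ be an essential cycle of $\Gamma_1$, numbered so that the edge $v_{2k-1}v_0$ is special. Indices are read modulo $2k$. A \emph{tube} over $C$ is a sequence $\cA=(A_0,\dots,A_{2k-1})$, where $A_j$ is the set of all vertices of $\Gamma_2$ over $v_j$ that have prescribed coordinates in the two factors $X_{v_j,v_{j+k}}$ and $X_{v_{j+k},v_j}$. The \emph{marked halves} of $\cA$ are the halves of $C$ that contain the edge $v_{2k-1}v_0$. The group $G_2$ permutes the tubes.

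A closed path $(x_0,\dots,x_{2k-1},x_0)$ in a refinement of $\Gamma_2$ \emph{runs through} $\cA$ if each $x_j$ lies over a vertex of $A_j$. By Corollary~\ref{cor1}, every essential cycle in such a refinement runs through a tube, once it is suitably numbered.

\begin{lemma}\label{tube}
Let $\cA$ and $\cA'$ be tubes in the same $G_2$-orbit. Suppose that a path $\omega$ of $\Gamma_2$ has all its vertices in both tubes, and that its image in $\Gamma_1$ is a marked half of $\cA$. Then $\cA=\cA'$.
\end{lemma}
\proof
Let $\cA$ lie over $C$, let $\cA'=g\cA$, and let $\eta$ be the image of $\omega$. Then $\eta$ is a half of $\bar gC$, so $\bar g^{-1}\eta$ is a half of $C$. As $\eta$ contains the special edge, $\bar g$ fixes its ends $v_i$ and $v_{i+k}$. The ends $x,y$ of $\omega$ therefore satisfy $x\in A_i\cap gA_i$ and $y\in A_{i+k}\cap gA_{i+k}$. The function $\lambda$ is constant on $A_i\times A_{i+k}$, so (\ref{lambda}) gives $\bar g=1$.

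Now $g$ acts on each factor $X_{v_j,v_{j+k}}$ as in (\ref{gauge}), through some $h_j\in G_1$. The half $\eta$ contains $v_j$ or $v_{j+k}$. So $A_j\cap gA_j$ or $A_{j+k}\cap gA_{j+k}$ is non-empty, and this forces $h_j=1$. Hence $g$ fixes all the prescribed coordinates, and $g\cA=\cA$.
\qed

\subsection{Removing an orbit of tubes}\label{removal}

We call a refinement of $\Gamma_2$ \emph{good} if it satisfies (W) and the following condition.
\begin{itemize}
\item[(W$'$)] Matching vertices whose images in $\Gamma_1$ have distance less than $k$ are joined by a path of length $k$ whose image in $\Gamma_1$ contains a pair of twins.
\end{itemize}
By Lemma~\ref{short}(ii), $\Gamma_2$ itself is good.

Let $(\Gamma,G)$ be a good refinement, and fix one $G_2$-orbit of tubes. Let $I$ be the $G$-set of triples $(\cA,a,b)$, where $\cA$ is in this orbit and some closed path $(x_0,\dots,x_{2k-1},x_0)$ of $\Gamma$ with $x_0=a$ and $x_{2k-1}=b$ runs through $\cA$. We define a factor $X$ for each such triple.

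The support $U$ is the set of all vertices on such closed paths. A vertex of $U$ has \emph{level} $j$ if it lies over $A_j$. So $a$ is the only vertex of level $0$, and $b$ is the only one of level $2k-1$. The remaining vertices of $U$ are called \emph{inner}. Essential cycles of $\Gamma_1$ have no chords, so every edge inside $U$ other than $ba$ joins consecutive levels. A path in $U$ is \emph{ascending} if the level increases at each step. We write $z\leq w$ if there is an ascending path, possibly of length $0$, from $z$ to $w$. Then $a\leq w\leq b$ for all $w\in U$.

Let $J$ be the $\F_2$-vector space with basis $(\varepsilon_z)_{z\in U}$. For $w\in U$ define a function $s_w$ on $J$ as follows. Put $s_a=1$ and $s_b=5$, and for inner $w$ put
$$s_w(j)=\begin{cases}
4&\mbox{if }j=0,\\
3&\mbox{if }j=\varepsilon_z\mbox{ with }z\leq w,\\
2&\mbox{otherwise.}
\end{cases}$$
Note that $w\leq w'$ implies $s_w\leq s_{w'}$. Let $\Omega=J\times\{1,\dots,6\}$, divided into the \emph{blocks} $\Omega_j=\{j\}\times\{1,\dots,6\}$.
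\begin{itemize}
\item The vertices of $X$ over $w\in U$ are the sets $S\subseteq\Omega$ for which there is a \emph{centre} $c\in J$ with $|S\cap\Omega_{c+j}|=s_w(j)$ for all $j\in J$.
\item Over an ascending edge $ww'$, we join $S$ to $S'$ if $S\subseteq S'$.
\item Over the edge $ba$, we join $S_b$ to $S_a$ if $S_a\setminus S_b$ has exactly one element.
\end{itemize}

For inner $w$ the centre is unique, as it indexes the only block in which $S$ has four elements. For the same reason, if $S\subseteq S'$ lie over inner vertices, then they have the same centre.

The group generated by the translations of $J$ and the permutations of the individual blocks acts on $X$. It is transitive on every vertex fibre and every edge fibre. Indeed, a translation adjusts the centre or, over the edge $ba$, the block containing $S_a\setminus S_b$. After that, in each block we have one set of given size, two nested sets of given sizes, or a singleton and its complement. The fibres are non-empty because the $s_w$ increase along ascending edges. Finally, for $g\in G$ the linear map $\varepsilon_z\mapsto\varepsilon_{gz}$ induces an isomorphism over $g$. So we have a system of factors.

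\begin{lemma}\label{dich}
Let $z,z'\in U$ have levels $i$ and $i+k$, with $0\leq i<k$, and let $S,S'$ be vertices of $X$ over them.
\begin{itemize}
\item[{\rm (i)}] If $S\subseteq S'$, then $z\leq z'$, and every ascending path from $z$ to $z'$ lifts to a path from $S$ to $S'$.
\item[{\rm (ii)}] If $S\not\subseteq S'$, then every path that ascends from $z'$ to $b$, passes to $a$, and ascends to $z$, lifts to a path from $S'$ to $S$.
\end{itemize}
\end{lemma}
\proof
Consider an ascending path with at least one inner end, and nested sets over its ends. The sets have a common centre. In each block the prescribed sizes increase weakly along the path, so we can interpolate block by block. Hence the path lifts with these ends. Note that at least one of $z,z'$ is inner.

(i) It remains to show that $z\leq z'$. This is clear if $z=a$ or $z'=b$. Otherwise $S$ and $S'$ have the same centre, so $s_{z'}(\varepsilon_z)\geq s_z(\varepsilon_z)=3$. Hence $z\leq z'$.

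(ii) It suffices to find $S_a\subseteq S$ over $a$ and $S_b\supseteq S'$ over $b$ with $|S_a\setminus S_b|=1$. (If $z=a$, then automatically $S_a=S$, and similarly if $z'=b$.) Choose $o\in S\setminus S'$. In the block of $o$, let $S_a$ be $\{o\}$ and let $S_b$ be its complement.

In every other block we need a set of five elements that contains the part of $S'$ in this block and an element of $S$. If $z'\neq b$, then $S'$ has at most four elements in the block, so such a set exists. If $z'=b$, then $z$ is inner. So $S$ has at least two of the six elements of the block, and it meets $S'$ there.
\qed

\begin{lemma}\label{orbit}
The product $\Gamma'$ of this system is a good refinement of $\Gamma_2$, and no closed path of $\Gamma'$ runs through a tube of the given orbit.
\end{lemma}
\proof
Such a closed path would project to a closed path of $\Gamma$, which defines a triple in $I$. Its coordinates in the corresponding factor would satisfy $S_a\subseteq\dots\subseteq S_b$ and $S_a\not\subseteq S_b$. This is impossible.

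Every support projects into an essential cycle of $\Gamma_1$, which contains no pair of twins. So the paths in (W$'$) lie in no support, and $\Gamma'$ satisfies (W$'$) by Lemma~\ref{prod}.

It remains to join two vertices $x',y'$ of $\Gamma'$ whose images in $\Gamma_1$ have distance $k$. Let $x,y$ be their images in $\Gamma$. Call a triple in $I$ \emph{relevant} if its support contains $x$ and $y$. Their levels then differ by $k$. We say that a relevant triple \emph{passes} if the coordinates of $x'$ and $y'$, ordered by level, are as in Lemma~\ref{dich}(i), and that it \emph{fails} otherwise. There are three cases.

\begin{itemize}
\item \emph{No triple is relevant.} Any path of length $k$ from $x$ to $y$ lifts with ends $x',y'$.

\item \emph{Some triple $(\cA,a,b)$ fails.} Take a path $\omega$ between $x$ and $y$ as in Lemma~\ref{dich}(ii). It exists because $a\leq w\leq b$ for all $w\in U$. It has length $k$, and it lifts with the required ends in this factor. Its image in $\Gamma_1$ is a marked half of $\cA$. Suppose that $\omega$ lies in the support of $(\cA',a',b')$. Then $\cA'=\cA$ by Lemma~\ref{tube}. That support has only one vertex of level $0$ and one of level $2k-1$, so $a'=a$ and $b'=b$. Hence $\omega$ lies in no other support, and it lifts to $\Gamma'$ with ends $x',y'$.

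\item \emph{Some triple $(\cA,a,b)$ is relevant, and all relevant triples pass.} Lemma~\ref{dich}(i) gives an ascending path $\omega$ between $x$ and $y$ in the support of this triple. Its image in $\Gamma_1$ is a half that is not marked for $\cA$. Suppose that $\omega$ lies in the support of $(\cA',a',b')$. Its image is then a half of the cycle of $\cA'$. This half is not marked for $\cA'$, since otherwise $\cA'=\cA$ by Lemma~\ref{tube}. So $\omega$ or its reverse is ascending for $(\cA',a',b')$. That triple is relevant and hence passes, so $\omega$ lifts with the required ends in its factor. Again $\omega$ lifts to $\Gamma'$ with ends $x',y'$.
\end{itemize}
Thus $\Gamma'$ satisfies (W).
\qed

We now start from $\Gamma_2$ and apply Lemma~\ref{orbit} once for each of the finitely many $G_2$-orbits of tubes. If no closed path runs through a tube, then the same is true in all further refinements. So the last stage has no essential cycle. As it refines $\Gamma_A$, Proposition~\ref{fold} is proved.

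\subsection{Building the polygon}

Let $\Delta_0$ be the complete bipartite graph with three points and three lines, and let $H_0=\Z/3\times\Z/3$ act regularly on its edges. This is a stage. Given a stage $(\Delta_i,H_i)$, apply Proposition~\ref{fold} with $\Gamma_0=\Delta_i$ to obtain a stage $\Gamma$. Put $\Delta_{i+1}=\Gamma[\Z/(i+2)]$, and let $H_{i+1}$ be its group. Define
$$\Delta=\varprojlim\Delta_i,\qquad H=\varprojlim H_i,$$
where two vertices of $\Delta$ are neighbours if all their images are. The point and line sets are compact, metrizable and totally disconnected, and the set of flags is closed. The profinite group $H$ acts continuously. We shall repeatedly use that an inverse limit of non-empty finite sets is non-empty.

A panel of $\Delta$ is the inverse limit of panels of the $\Delta_i$. The maps between these are onto. Because of the labels, all their fibres have at least two elements. So every panel is a Cantor set, and (GP1) holds.

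For two matching vertices of $\Delta$, the paths of length $k$ between their images form an inverse system of non-empty finite sets. So the vertices have distance at most $k$. If two vertices do not match, then one of them matches a neighbour of the other. This gives (GP2).

A cycle of length less than $2n$ has length at most $2k$, and it maps injectively into some $\Delta_i$. Its image in $\Delta_{i+1}$ would be essential with respect to $\Delta_i$, contrary to the construction. This gives (GP3).

Given two flags of $\Delta$, the elements of $H_i$ that send the image of the first to the image of the second form an inverse system of non-empty finite sets. So $H$ is flag-transitive, and the first main result is proved.

\subsection{What about $n=3$?}\label{planes}

For $k=2$, Lemma~\ref{short}(ii) fails: a path $(x,z,x)$ contains no pair of twins. Such a path lies in every support that contains the edge $xz$. So our factors do not guarantee that two vertices over $x$ have a common neighbour. We do not know factors that have this additional property together with (F3) and the dichotomy of Lemma~\ref{dich}.

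\section{Proof of the second main result}

Call a closed path in $\Delta_i$ \emph{folded} if it lifts to a closed path in the universal covering tree of $\Delta_i$. By (GP3), a closed path of length $2k$ in $\Delta$ runs inside a tree, so its image in each $\Delta_i$ is folded.

Fix $i$. For $j\geq i$, consider the closed paths of length $2k$ in $\Delta_j$ whose image in $\Delta_i$ is not folded. These finite sets form an inverse system with empty limit, so one of them is empty. After passing to a subsequence, which does not change $(\Delta,H)$, we may therefore assume that every closed path of length $2k$ in $\Delta_{i+1}$ has a folded image in $\Delta_i$.

For $x,y$ in a common panel, let $u(x,y)$ be the least $i$ such that $x$ and $y$ have different images in $\Delta_i$, and put $u(x,x)=\infty$. This function is $H$-invariant, it satisfies (U2) and (U3), and $2^{-u}$ induces the topology of each panel. Condition (U1) holds because each panel maps onto a panel of $\Delta_0$.

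For (U4$'$), let $(x_0,\dots,x_{2n})$ be a closed path. We may suppose that $N=\max_{0<i<n}u(x_{i-1},x_{i+1})$ is finite. Then the image of $(x_0,\dots,x_n)$ in $\Delta_N$ does not stammer. Suppose that $u(x_{i-1},x_{i+1})\geq N+2$ for some $i$ with $n<i<2n$. The image of $(x_n,\dots,x_{2n})$ in $\Delta_{N+1}$ then stammers. Deleting the two corresponding steps leaves a closed path of length $2k$ in $\Delta_{N+1}$, and its image in $\Delta_N$ lifts to a closed path in a tree. The first $n$ steps of this lift end at distance $n$ from the starting vertex, and only $n-2$ steps remain. This is a contradiction, and the second main result is proved.

\section{Proof of the third main result}

An irreducible simplicial affine building of dimension $2$ has a generalized $3$-, $4$- or $6$-gon at infinity. So for $n\notin\{4,6\}$ the first assertion, and with it the failure of the conjecture, follows at once from the first main result. For the rest we use two known theorems.
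\begin{itemize}
\item Let $X$ be a thick locally finite irreducible affine building of dimension at least $2$. Every automorphism of its building at infinity that is a homeomorphism for the cone topology is induced by a unique homothety of $X$ (Leeb \cite[Theorem 1.3]{Lee}). A homothety of $X$ onto itself permutes the walls, and hence the chambers, so it is a simplicial automorphism.
\item An infinite compact totally disconnected Moufang polygon is the building at infinity of a locally finite Bruhat--Tits building, and its topology is the cone topology \cite[Theorem 1.1]{GKVW}.
\end{itemize}
By the second theorem it suffices to prove the first assertion. Suppose that $\Delta$ is the building at infinity of a thick locally finite affine building $X$.

Let $\overline H$ be the image of $H$ in the homeomorphism group of the vertex space of $\Delta$, with the compact-open topology. It is a compact group, and it acts transitively on the flags of each $\Delta_i$. The number of flags of a refinement is a multiple of the number of flags of the pair that it refines, by transitivity. The labels in $\Z/(i+2)$ therefore show that every prime divides the index of some open subgroup of $\overline H$.

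The group $\mathrm{Aut}(X)$ is locally compact and second countable, and it acts continuously and faithfully at infinity. Let $K$ be the preimage of $\overline H$ in it. This is a closed subgroup, and $K\to\overline H$ is a continuous bijection by Leeb's theorem. By the open mapping theorem it is an isomorphism of topological groups. So $K$ is compact, and the stabilizer $K_o$ of a vertex $o$ of $X$ has finite index in $K$.

The valencies in the $1$-skeleton of $X$ are bounded by some number $D$. The group induced on the ball of radius $r+1$ around $o$ by the pointwise stabilizer of the ball of radius $r$ embeds in a product of symmetric groups of degree at most $D$. Hence the index of an open subgroup of $K_o$ has no prime factor greater than $D$. It follows that only finitely many primes divide indices of open subgroups of $K$. This contradiction proves the third main result.

\end{document}
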